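# Collective Back-action Limits in Dispersively Measured Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dispersive measurement of strength $g$ is regarded as back-action limited when it lowers the contrast $A$ of a Ramsey interferometer by $\eta=g^2/16$, the amount set by spontaneous emission from independent atoms. We show that a rapid measurement of an optically thick condensate from one direction cannot reach this value. For short pulses we solve the many-atom master equation to all orders in $g$ and find an additional decay exponent $2D\eta^2$, with $D$ proportional to the resonant optical depth. Including recoil through the linearized Maxwell-Schrödinger equations, we prove a lower bound on $1-A$ for every pulse shape and spin-echo sequence. The bound is sharp for both small and large $D\eta$, and a single short pulse always comes within a factor $9/7$ of it. For the experiment of Altuntaş and Spielman, the collective term raises the predicted contrast slope from $0.063$ to about $0.082$; they measured $0.083(10)$. Finally, we prove that scanning the probe direction removes the collective term.

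---

Weak measurements can follow a single quantum gas in time, squeeze its collective spin, and supply the signal for feedback. Each of these uses depends on how much the gas is disturbed for a given signal. For far-detuned light [1], the disturbance is customarily identified with spontaneous emission. This identification underlies the detection limit of Hope and Close [2] and the analysis of free-space spin squeezing [3,4].

Altuntaş and Spielman [5] tested it in a Bose-Einstein condensate (BEC) using Ramsey interferometry. They calculated the effect of one scattering event on an undisturbed condensate and obtained $1-A=g^2/16$, independent of atom number. They also asked how light induced collisions can remove many atoms while barely affecting the contrast.

Atoms in a condensate do not scatter independently, as superradiant Rayleigh scattering demonstrates [6,7]. Its early stage is described by Maxwell-Schrödinger equations for light traveling along the axis of the cloud [8,9], and its recoil pattern can be steered with a modulated pump [10]. Optical depth is also known to bound the collective decay of excited ensembles [11]. These works do not determine the least disturbance that a dispersive measurement can cause, summed over all scattering directions and minimized over all pulse sequences.

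Here we determine that minimum to within a factor $9/7$. With $\eta=g^2/16$, we find that for weak depletion of a large cloud

$$
1-A\;\ge\;\eta+2D\eta^2\,\frac{1+D\eta}{2+D\eta},
\tag{1}
$$

while a short pulse gives $\eta+2D\eta^2$. The first term is the result of Ref. [5]. The second dominates when $D\eta\gg1$, even if every atom is very unlikely to scatter a photon. We also give an exact solution at arbitrary $g$, a protocol that evades Eq. (1), and an explanation of the insensitivity to collisions.

## Results

### Measurement model

We consider atoms of mass $m$ with ground states $|g_1\rangle$ and $|g_2\rangle$, and set $\hbar=1$. A circularly polarized probe with wavevector $\mathbf k_0=k\mathbf e_z$, $k=2\pi/\lambda$, drives a closed transition from $|g_2\rangle$. The linewidth is $\Gamma$, the Rabi frequency is $\Omega_{\rm R}$, and the detuning is $\Delta$.

An isolated atom in $|g_2\rangle$ scatters at the rate $\gamma(t)=\Gamma\Omega_{\rm R}^2/4\Delta^2$. The photon direction $\mathbf u$ has probability density $w(\mathbf u)=3(1+u_z^2)/16\pi$. As in Ref. [5], the measurement strength is defined by $\int\gamma\,dt=g^2/8=2\eta$.

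Let $\hat\psi$ be the field of the $|g_2\rangle$ atoms and $\hat n=\hat\psi^\dagger\hat\psi$. We start from the standard many-atom master equation [12] and replace the excited-state field by its far-detuned value $(\Omega_{\rm R}/2\Delta)e^{i\mathbf k_0\cdot\mathbf x}\hat\psi$. Apart from a uniform Stark shift, an observable then obeys

$$
\frac{d\hat O}{dt}=i[\hat H_0,\hat O]+\gamma\!\int\! d^3x\,d^3y\,\Big\{K(\mathbf x-\mathbf y)[\hat n(\mathbf x),\hat O]\,\hat n(\mathbf y)+K^*(\mathbf x-\mathbf y)\,\hat n(\mathbf y)[\hat O,\hat n(\mathbf x)]\Big\}.
\tag{2}
$$

Here $\hat H_0$ describes single-atom motion; we neglect contact interactions during the sequence. With $\mathbf r=r\mathbf u$ and $\rho=kr$, the dipole propagator is

$$
K(\mathbf r)=-i\,e^{i(\rho-\mathbf k_0\cdot\mathbf r)}\left[\frac{2\pi w(\mathbf u)}{\rho}+\frac38(3u_z^2-1)\left(\frac{i}{\rho^2}-\frac1{\rho^3}\right)\right],
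\tag{3}
$$

with self term $K(0)=1/2$. Because $K(\mathbf r)+K^*(-\mathbf r)=\int d\Omega\,w\,e^{i(k\mathbf u-\mathbf k_0)\cdot\mathbf r}$, the dissipative part of Eq. (2) is the average over the photodetection outcomes of Ref. [5]. The remaining part is the light induced dipole-dipole interaction, which has the same order in $1/\Delta$.

The condensate is at rest, with density $n(\mathbf x)$, peak density $n_0$, mean atom number $N$ and size $R$. By the *large-cloud limit* we mean $kR\to\infty$ at fixed shape and optical depth, so that $n_0/k^3\to0$. Its geometry enters through

$$
\zeta(\mathbf x,\mathbf u)=\frac{\lambda^2w(\mathbf u)}2\int_0^\infty\! ds\,n(\mathbf x-s\mathbf u),\qquad
D(\mathbf x)=\int\! d\Omega\,w\,\zeta,\qquad D=\langle\!\langle\zeta\rangle\!\rangle,
\tag{4}
$$

where $\langle\!\langle\cdot\rangle\!\rangle=N^{-1}\!\int d^3x\,n\int d\Omega\,w\,(\cdot)$. If the resonant optical depth from an atom to the edge of the cloud is $d$ in every direction, then $D(\mathbf x)=7d/80$.

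### Detecting wavefunction change via Ramsey interferometry

The first $\pi/2$ pulse divides the condensate into components $j=1,2$. Microwave $\pi$ pulses select which component occupies $|g_2\rangle$. Any sequence of probe and $\pi$ pulses is therefore described by two rates $\gamma_j(t)\ge0$, whose integrals satisfy $\eta_1+\eta_2=2\eta$. A balanced echo has $\eta_1=\eta_2=\eta$.

We take the atom number to be Poisson distributed. For number-conserving observables, the two components are then independent coherent states of amplitude $\sqrt{n/2}$. They remain independent because only one is probed at a time.

Let $\varphi_j=\langle\hat\psi_j\rangle$ be the final mean fields, $N_j$ the final atom numbers, and $N_j'=N_j-\|\varphi_j\|^2$ the numbers of incoherent atoms. The contrast is $A=2|\langle\varphi_1|\varphi_2\rangle|/(N_1+N_2)$, so

$$
1-A=\frac{N_1'+N_2'+\min_\theta\|\varphi_1-e^{i\theta}\varphi_2\|^2}{N_1+N_2}.
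\tag{5}
$$

This identity holds for any process that acts on the components separately, including atom loss. An echo can cancel the last term in the numerator, but it cannot cancel the first two.

### Exact contrast for short pulses

Consider a balanced echo short enough that $\hat H_0$ can be dropped, and define $\Phi(\mathbf r)=2\eta\,\mathrm{Im}\,K(\mathbf r)$. For exactly $N$ atoms in an arbitrary spatial state, Eq. (2) gives (Methods A)

$$
A=e^{-\eta}\,\Big|\Big\langle\prod_{l=2}^N\cos\Phi(\mathbf x_1-\mathbf x_l)\Big\rangle\Big|\;\le\;e^{-\eta}.
\tag{6}
$$

For the condensate this becomes

$$
A=\frac{e^{-\eta}}N\int\! d^3x\,n(\mathbf x)\,e^{-X(\mathbf x)},\qquad
X(\mathbf x)=\int\! d^3r\,n(\mathbf x-\mathbf r)\,[1-\cos\Phi(\mathbf r)].
\tag{7}
$$

Products of this kind are familiar from Ising models with decoherence [13], including nonreciprocal ones [14], and from Rydberg gases [15]. What matters here is that $\Phi$ falls only as $1/r$, so every spherical shell around an atom contributes comparably to $X$. In the large-cloud limit, at any fixed $g$ (Methods B),

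$$
A=\frac1N\int\! d^3x\,n(\mathbf x)\,\exp\!\big[-\eta-2D(\mathbf x)\eta^2\big].
\tag{8}
$$

Physically, each atom is Stark shifted by the speckle that the probe forms with light scattered from the other atoms. The echo exchanges the atoms that scatter for those that do not, so the speckle does not repeat and its phase is not undone. At fixed $g$ the effect is independent of $\Delta$, and comparing detunings does not reveal it.

### Back-action limit for arbitrary pulse sequences

In a longer sequence the scattered atoms acquire phases at the recoil frequency

$$
\epsilon=2\omega_{\rm r}(1-u_z),\qquad \omega_{\rm r}=k^2/2m .
$$

Suitably timed pulses can undo coherent diffraction from a stray lattice [5], and one might hope that they also undo the collective term.

We test this using the two standard approximations of early-stage superradiance [8,9]. First, the depletion is small: $\eta\to0$ at fixed $D\eta$. Second, the fields are slowly varying envelopes on light rays. This requires a large cloud, and a sequence during which recoiling atoms travel much less than $R$.

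For one component with exposure $\eta=\int\gamma\,dt$, the result is $N'=(N/2)\langle\!\langle\nu\rangle\!\rangle$, where $\nu(\zeta)$ is the incoherent fraction generated at depth $\zeta$ along a ray (Methods C). Independent scattering would give $\nu=\eta$.

Our central statement is that, **for every $\gamma(t)\ge0$ and every $\epsilon$, all coefficients of the power series of $\nu$ in $\zeta$ are nonnegative** (Methods D). Higher orders can therefore never compensate lower ones. With $F=\eta^{-1}\int\gamma\,e^{2i\epsilon t}dt$, we obtain

$$
\nu\ge\eta+(1+|F|^2)\,\eta^2\zeta,\qquad
\nu\ge\eta+\eta^2\zeta+\tfrac12(1-|F|^2)\,\eta^3\zeta^2 .
\tag{9}
$$

A pulse shape that lowers the first bound raises the second. Set $G=\eta\zeta$ and add the two bounds with weights $G/(2+G)$ and $2/(2+G)$. The pulse shape drops out:

$$
\nu\ge\eta\,c(G),\qquad c(G)=1+2G\,\frac{1+G}{2+G}=2G-1+\frac4{2+G}.
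\tag{10}
$$

Both $c(G)$ and $Gc(G)$ are convex for $G\ge0$. Equation (5) and two applications of Jensen's inequality then give

$$
1-A\ge\tfrac12\sum_j\langle\!\langle\eta_j\,c(\eta_j\zeta)\rangle\!\rangle\ge\tfrac12\sum_j\eta_j\,c(D\eta_j)\ge\eta\,c(D\eta),
$$

which is Eq. (1).

The bound is close to optimal. One short pulse in each half of an echo gives $1-A=\eta(1+2D\eta)$, in agreement with the exact Eq. (8). Since $(2+G)(1+2G)\ge9G$,

$$
\frac{c(G)}{1+2G}=1-\frac{2G}{(2+G)(1+2G)}\ge\frac79 .
$$

No sequence thus improves on short pulses by more than $22\%$, and short pulses are asymptotically optimal for $D\eta\gg1$. For $D\eta\ll1$, smooth pulses much longer than $1/\omega_{\rm r}$ have $F\to0$ in almost every direction. They attain the limiting form $\eta+D\eta^2$ of Eq. (1).

### Ramsey interferometer with split measurement pulses

In Ref. [5], each half of the echo contained two equal pulses whose centers were separated by $T\approx\pi/4\omega_{\rm r}$. Treating these pulses as short, we find to all orders in $G$

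$$
\nu=\eta\Big[1+(2-S)G+\tfrac12SG^2+\tfrac16SG^3\Big],\qquad S=\sin^2\epsilon T=\cos^2\frac{\pi u_z}2 .
\tag{11}
$$

The published cloud parameters give $D\approx4.2$ and $\langle\!\langle(2-S)\zeta\rangle\!\rangle\approx6.4$ (Methods E). At $g=1$, the leading collective term is therefore $40\%$ of the single-atom term.

The measured contrast was fitted to $A_0-\alpha g^2$ for $g\le1$. We keep the leading collective term, apply it only to the $78\%$ of atoms that were condensed, and assume points evenly spaced in $g^2$. This gives

$$
\alpha\approx\frac1{16}+\frac{0.78\times6.4}{256}\approx0.082
\tag{12}
$$

with no fitted parameter, compared with the measured $0.083(10)$.

Equation (12) is an estimate. It omits higher orders in $g$, diffraction along the long axis of the cloud, finite $n_0/k^3$ and collisions. The measurement is also only two standard deviations from $1/16$, so the agreement does not confirm the effect. Data taken after expansion show a lower contrast despite a smaller $D$, which Ref. [5] attributes to motion through an inhomogeneous probe. A decisive test would measure the curvature of $A$ versus $g^2$ at several optical depths.

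### Scanning the probe direction

Equation (1) assumes a fixed probe direction. Because the collective term comes from speckle, it can be averaged away, as in the smoothing of laser beams for fusion [16].

During each half of a short echo, let the probe direction sweep uniformly over a cone of half-angle $\theta_0$, with the atomic dipole held fixed. For any atom number and any cloud shape (Methods B),

$$
e^{-\eta-X_*}\le A\le e^{-\eta},\qquad
X_*=\frac{n_0}{k^3}\left[\frac{9\pi^2\eta^2}{2\sin(\theta_0/2)}+8\pi\Big(\sqrt2\,\eta+\frac32\eta^2\Big)\right].
\tag{13}
$$

The optical depth does not appear. In the large-cloud limit $X_*\to0$ whenever $\theta_0kR\to\infty$, so $A\to e^{-\eta}$ at all $g$. This is the largest value allowed by Eq. (6).

The cone may be narrow. The forward-scattered light then measures nearly the same column density with the same exposure, and the cost is a parallax of order $R\theta_0$ across the scan.

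### Light induced collisions

Equation (5) also explains why pair loss [17,18] is nearly invisible in the contrast. Add jump operators $\hat L=\hat\psi(\mathbf x)\hat\psi(\mathbf y)$ with any bounded rate proportional to $\gamma$, together with any bounded pair potential proportional to $\gamma$.

Write $N'=\int d^3x\,\langle\delta\hat\psi^\dagger\delta\hat\psi\rangle$, with $\delta\hat\psi=\hat\psi-\varphi$. A coherent state is annihilated by $\delta\hat\psi$ and is an eigenstate of $\hat L$. The commutator, jump and anticommutator terms that these processes add to $dN'/dt$ therefore all vanish in that state. The mismatch term in Eq. (5) is quadratic in the change of $\varphi_j$.

Such collisions thus reduce the atom number at order $g^2$, but affect the contrast only at order $g^4$. Moreover, any attenuation of the mean field that is common to both halves of the echo cancels in Eq. (5), however large it is. Pair loss takes atoms out of the condensate without, at leading order, leaving incoherent atoms behind.

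## Discussion

Equations (6)–(8) and (13) follow from the master equation without motion and involve no further approximation. Equation (1) is proved for the linearized ray equations. We derive those equations by the usual asymptotic arguments, and we have checked them against the exact solution for short pulses. We have not proved an error bound for them at general pulse shapes.

The collective term tightens the trade-off between signal and disturbance. For a tolerated contrast loss $\ell$, independent scattering permits $\eta=\ell$, whereas Eq. (1) requires $\eta\le\sqrt{\ell/D}$. The signal-to-noise ratio is proportional to $g$ [2,5]. When $D\ell>1$, it is therefore lower than the spontaneous-emission estimate by at least a factor $(D\ell)^{1/4}$.

Spin squeezing is affected similarly. For ideal closed transitions, Saffman et al. [3] found $\xi^2=A^{-2}(1+d\eta)^{-1}$ with $A=1-\eta$, giving an optimum $\xi^2\propto1/d$. For stationary atoms in a large cloud of fixed shape, $D\propto d$. Inserting Eq. (8) in their formula changes the optimum to $\xi^2\propto1/\sqrt d$, and scanning the probe restores the original scaling.

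Our bound applies to measurements completed before recoiling atoms cross the cloud. It does not cover slower continuous monitoring, cavities or squeezed light. For rapid free-space imaging, a change of probe direction can remove the collective back-action, whereas a change of pulse timing cannot.

## Methods

### A. Short-pulse solution

Drop $\hat H_0$ from Eq. (2) and use $[\hat\psi(\mathbf x),\hat n(\mathbf y)]=\delta(\mathbf x-\mathbf y)\hat\psi(\mathbf x)$. For any functional $\hat Y$ of the density, the generator acts as

$$
\hat Y\hat\psi(\mathbf x)\;\mapsto\;-\gamma\Big[\tfrac12+2i\,(\mathrm{Im}K\star\hat n)(\mathbf x)\Big]\hat Y\hat\psi(\mathbf x),
\tag{14}
$$

where $\star$ denotes convolution. The bracket is itself a functional of the density, so the evolution exponentiates. An exposure $\eta$ maps $\hat\psi$ to $e^{-\eta/2}e^{-i\Phi\star\hat n}\hat\psi$.

Applying this to both components gives

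$$
\hat\psi_1^\dagger\hat\psi_2\;\mapsto\; e^{-\eta}\,\hat\psi_1^\dagger\,e^{i\Phi\star(\hat n_1-\hat n_2)}\,\hat\psi_2 .
$$

The exponential stands between the field operators, so it counts only the other atoms. Each of these belongs independently to either component with probability $1/2$, and contributes $\cos\Phi$. This proves Eq. (6). Averaging the product over a Poisson distribution of positions with density $n$ gives Eq. (7).

### B. Large-cloud limit and scanned probe

Split $\Phi=\Phi_{\rm f}+\Phi_{\rm n}$ according to the two terms in Eq. (3). Then

$$
\Phi_{\rm f}=-\frac{2\eta\lambda w}{r}\cos[kr(1-u_z)],\qquad
|\Phi_{\rm f}|\le\frac{3\eta}{2\rho},\qquad
|\Phi_{\rm n}|\le\frac{3\eta}2\sqrt{\rho^{-4}+\rho^{-6}} .
$$

Define $X_{\rm f}$ and $X_{\rm n}$ by using these phases in Eq. (7). Since $1-\cos\Phi=|e^{i\Phi}-1|^2/2$, the triangle inequality in $L^2(n\,d^3r)$ gives

$$
\big|\sqrt X-\sqrt{X_{\rm f}}\,\big|\le\sqrt{X_{\rm n}} .
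\tag{15}
$$

We use $1-\cos\Phi\le\min(2,\Phi^2/2)$ and treat $\rho<1$ and $\rho>1$ separately:

$$
X_{\rm n}\le\frac{4\pi n_0}{k^3}\left[\int_0^\infty\!\min\!\Big(2,\frac{9\eta^2}{4\rho^6}\Big)\rho^2d\rho+\frac{9\eta^2}8\int_1^\infty\!(\rho^{-2}+\rho^{-4})\,d\rho\right]
=\frac{4\pi n_0}{k^3}\Big(\sqrt2\,\eta+\frac32\eta^2\Big).
\tag{16}
$$

For the large-cloud limit, take $n(\mathbf x)=(k^2/R)\,\bar n(\mathbf x/R)$, with $\bar n$ continuous and compactly supported. Equation (16) shows that $X_{\rm n}\to0$. Replacing $1-\cos\Phi_{\rm f}$ by $\Phi_{\rm f}^2/2$ changes $X_{\rm f}$ by at most

$$
n_0\int d^3r\,\min(\Phi_{\rm f}^2/2,\Phi_{\rm f}^4/24)=O(\eta^3n_0/k^3),
$$

which also vanishes. What remains is

$$
\eta^2\lambda^2\int d\Omega\,w^2\int_0^\infty dr\,n(\mathbf x-r\mathbf u)\,\{1+\cos[2kr(1-u_z)]\}.
$$

For $u_z\ne1$ the oscillating part tends to zero by the Riemann-Lebesgue lemma. Dominated convergence then gives $X\to2D(\mathbf x)\eta^2$, and hence Eq. (8).

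For a scanned probe, the brackets in Eq. (14) at different times commute. Equations (6) and (7) therefore still hold, with $e^{-i\mathbf k_0\cdot\mathbf r}$ replaced by its average $\chi(\mathbf r)$ over the cone. Since $|\chi|\le1$, Eq. (16) is unchanged, and now $|\Phi_{\rm f}|\le3\eta|\chi|/2\rho$.

The Fourier transform of $1/r^2$ is $2\pi^2/q$, so

$$
\int d^3r\,\frac{|\chi|^2}{\rho^2}=\frac{2\pi^2}{k^3}\,\overline{|\mathbf v-\mathbf v'|^{-1}}\le\frac{2\pi^2}{k^3\sin(\theta_0/2)},
$$

where the bar averages over two independent directions in the cone. For the inequality, note that the average over $\mathbf v'$ is largest when $\mathbf v$ lies on the axis. In that case $d\Omega=2\pi y\,dy$, with $y=|\mathbf v-\mathbf v'|\le2\sin(\theta_0/2)$.

It follows that $X_{\rm f}\le9\pi^2\eta^2n_0/[4k^3\sin(\theta_0/2)]$. Equation (15) implies $X\le2X_{\rm f}+2X_{\rm n}$, which proves Eq. (13).

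### C. Ray equations

Equation (2) is the vacuum average of the normally ordered Langevin equation $i\partial_t\hat\psi=-\nabla^2\hat\psi/2m+\sqrt\gamma\,(\hat a^\dagger\hat\psi+\hat\psi\hat a)$, where we neglect the trap during the sequence. The scattered field is $\hat a=\hat a_{\rm in}-i\sqrt\gamma\,K\star\hat n$, with

$$
[\hat a_{\rm in}(\mathbf x,t),\hat a^\dagger_{\rm in}(\mathbf y,t')]=\delta(t-t')\,[K(\mathbf x-\mathbf y)+K^*(\mathbf y-\mathbf x)].
$$

The mean of $\hat a$ is the forward-scattered signal. In the large-cloud limit it is purely imaginary and does not shift the atoms. Writing $\hat\psi=\sqrt{n/2}+\hat b$ and linearizing gives

$$
i\partial_t\hat b=-\frac{\nabla^2\hat b}{2m}+\sqrt{\frac{\gamma n}2}\,(\delta\hat a+\delta\hat a^\dagger),\qquad
\delta\hat a=\hat a_{\rm in}-i\sqrt\gamma\,K\star\Big[\sqrt{\tfrac n2}\,(\hat b+\hat b^\dagger)\Big].
\tag{17}
$$

The Fourier transform of $K$ has the pole $\lambda^2w/[0^++i(|\mathbf k_0+\mathbf q|-k)]$. Away from this pole it is of order $\lambda^3$, giving a coupling of order $n_0/k^3$ that we drop.

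On a slowly varying envelope with carrier $\mathbf q=k\mathbf u-\mathbf k_0$, the pole acts as $\lambda^2w\,(\mathbf u\cdot\nabla)^{-1}$. This is integration along a ray, and there are $d\Omega\,d^2x_\perp/\lambda^2$ independent rays. Each ray couples atoms with momenta $-\mathbf q$ and $+\mathbf q$, whose envelopes we call $\hat b_+$ and $\hat b_-$. Different rays do not mix, because $\mathbf q$ and $-\mathbf q$ both lie on the pole only when $\mathbf q=0$.

We use $d\zeta=\lambda^2w\,(n/2)\,ds$ as the coordinate along the ray and normalize $[\hat b_\pm(\zeta),\hat b^\dagger_\pm(\zeta')]=\delta(\zeta-\zeta')$. Neglecting the displacement of the envelopes, Eq. (17) becomes

$$
\begin{aligned}
\partial_t\hat b_+^\dagger&=i\epsilon\,\hat b_+^\dagger+\gamma V(\hat b_+^\dagger+\hat b_-)+i\sqrt\gamma\,\hat a_0,\\
\partial_t\hat b_-&=-i\epsilon\,\hat b_--\gamma V(\hat b_+^\dagger+\hat b_-)-i\sqrt\gamma\,\hat a_0 .
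\end{aligned}
\tag{18}
$$

Here $V=\int_0^\zeta d\zeta'$, and $\hat a_0(t)$ is the vacuum field entering the ray. Equations of this form were studied for the axial modes in Refs. [8,9].

Up to overall phases, the final fields are $\hat b_+^\dagger=P(V)\,\hat b_+^\dagger(0)+\dots$ and $\hat b_-=Q(V)\,\hat b_+^\dagger(0)+\dots$. The omitted terms contain $\hat b_-(0)$ or $\hat a_0$, and annihilate the initial state. The functions $P(z)=1+\sum_{l\ge1}p_lz^l$ and $Q(z)=\sum_{l\ge1}q_lz^l$ are the final values of the solution of

$$
\frac d{dt}\begin{pmatrix}P\\Q\end{pmatrix}=z\gamma(t)\begin{pmatrix}1&e^{-2i\epsilon t}\\-e^{2i\epsilon t}&-1\end{pmatrix}\begin{pmatrix}P\\Q\end{pmatrix},\qquad P(0)=1,\quad Q(0)=0,
\tag{19}
$$

where the initial conditions refer to $t=0$.

The kernel of $V^l$ is $(\zeta-\zeta')^{l-1}/(l-1)!$. Hence $P(V)-1$ and $Q(V)$ are causal convolutions with

$$
f(\zeta)=\sum_{l\ge1}\frac{p_l\,\zeta^{l-1}}{(l-1)!},\qquad h(\zeta)=\sum_{l\ge1}\frac{q_l\,\zeta^{l-1}}{(l-1)!}.
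$$

The densities of $+$ and $-$ atoms are the diagonals of the kernels of $P(V)P(V)^\dagger-1$ and $Q(V)Q(V)^\dagger$. Using $p_1=\eta$, their sum is

$$
\nu(\zeta)=\eta+\int_0^\zeta\big(|f|^2+|h|^2\big)\,d\zeta' .
\tag{20}
$$

Finally, $d\zeta\,d\Omega\,d^2x_\perp/\lambda^2=(n/2)\,w\,d^3x\,d\Omega$, so $N'=(N/2)\langle\!\langle\nu\rangle\!\rangle$.

One short pulse has $P=1+\eta z$ and $Q=-\eta z$, which gives $\nu=\eta+2\eta^2\zeta$. For two equal short pulses separated by $T$, set $E=e^{2i\epsilon T}$. Then

$$
f=\eta\Big[1+\frac G4(1-E^*)\Big],\qquad h=-\eta\Big[\frac{1+E}2+\frac G4(E-1)\Big].
$$

These give $|f|^2+|h|^2=\eta^2(2-S+SG+SG^2/2)$, and Eq. (11) follows.

### D. Positivity of the series

First divide the sequence into $M$ intervals and hold the phase $e^{2i\epsilon t}$ fixed within each. The matrix in Eq. (19) squares to zero. Each interval therefore contributes a factor linear in $z$, and $P$ and $Q$ are polynomials.

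Equation (19) also gives

$$
\frac d{dt}\big(|P|^2-|Q|^2\big)=2\gamma\,(\mathrm{Re}\,z)\,\big|P+e^{-2i\epsilon t}Q\big|^2 ,
\tag{21}
$$

so $|P|>|Q|$ whenever $\mathrm{Re}\,z\ge0$. For $\sigma\in\{0,1,-1\}$, the polynomial $P+\sigma Q$ consequently has no zeros in that half-plane. It factors as $\prod_{i=1}^{J}(1+a_iz)$ with $\mathrm{Re}\,a_i>0$.

If $J=0$, then $f+\sigma h=0$. Otherwise, comparing coefficients shows that

$$
f+\sigma h=\prod_{i=1}^J(\partial_\zeta+a_i)\,\frac{\zeta^{J-1}}{(J-1)!}.
\tag{22}
$$

We now use the classical logarithmic-derivative argument behind the Gauss-Lucas theorem [19]. Suppose a nonzero polynomial $Z$ has all its zeros $r_l$ in $\mathrm{Re}\,\zeta\le0$. For $\mathrm{Re}\,\zeta>0$,

$$
\mathrm{Re}\,\frac{(\partial_\zeta+a_i)Z}{Z}=\mathrm{Re}\,a_i+\sum_l\mathrm{Re}\,\frac1{\zeta-r_l}>0 .
$$

Thus $(\partial_\zeta+a_i)Z$ is again nonzero, with all its zeros in $\mathrm{Re}\,\zeta\le0$. Starting from $\zeta^{J-1}$, induction shows that $f+\sigma h$ has the same property.

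For real $\zeta$, it follows that $|f+\sigma h|^2$ is a positive constant times a product of factors $\zeta^2-2(\mathrm{Re}\,r)\zeta+|r|^2$ with $\mathrm{Re}\,r\le0$. Its coefficients are therefore nonnegative. The choice $\sigma=0$ proves this for $|f|^2$. Adding the cases $\sigma=\pm1$ proves it for $|f|^2+|h|^2$.

As the intervals are refined, every term of the time-ordered series for Eq. (19) converges, and $|p_l|,|q_l|\le(2\eta)^l/l!$ throughout. The limiting series converge for all $\zeta$, and their coefficients remain nonnegative. By Eq. (20), the same is true of $\nu$.

The lowest coefficients are $p_1=\eta$, $q_1=-\eta F$ and

$$
\mathrm{Re}\,p_2=\iint_{t>t'}\!dt\,dt'\,\gamma(t)\gamma(t')\,[1-\cos2\epsilon(t-t')]=\frac{\eta^2}2(1-|F|^2).
$$

Truncating the two nonnegative series gives

$$
|f|^2+|h|^2\ge\eta^2(1+|F|^2),\qquad |f|^2\ge\eta^2+\eta^3(1-|F|^2)\,\zeta .
$$

Substituting each into Eq. (20) proves Eq. (9).

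### E. Experimental parameters

The chemical potential and trap frequencies of Ref. [5] give Thomas-Fermi radii $(R_x,R_y,R_z)=(43.8,\,3.69,\,2.58)\ \mu{\rm m}$. With $7\times10^4$ condensed atoms, $n_0\approx100\ \mu{\rm m}^{-3}$. The wavelength is $\lambda=0.780\ \mu{\rm m}$.

The density-weighted mean of $\int_0^\infty ds\,n(\mathbf x-s\mathbf u)$ is $(2N)^{-1}\int d^2x_\perp\,\Sigma^2$, where $\Sigma$ is the full column density along $\mathbf u$. For a Thomas-Fermi profile this equals $\frac5{12}n_0R(\mathbf u)$, with $R(\mathbf u)=(\sum_iu_i^2/R_i^2)^{-1/2}$. For any angular weight $W$,

$$
\langle\!\langle W\zeta\rangle\!\rangle=\frac5{24}\lambda^2n_0\int d\Omega\,w^2R(\mathbf u)\,W\approx0.0452\ \mu{\rm m}^{-1}\!\int d\Omega\,(1+u_z^2)^2R(\mathbf u)\,W .
\tag{23}
$$

Let $u_z=\sin\beta\sin\phi$ and $R_\perp=(\cos^2\phi/R_y^2+\sin^2\phi/R_z^2)^{-1/2}$. For $W=1$ or $W=S$, and to first order in $R_\perp/R_x$, the last integral is

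$$
\int_0^{2\pi}\!d\phi\,R_\perp\left[\int_0^\pi\! d\beta\,(1+u_z^2)^2W-\frac{2R_\perp}{R_x}\right].
$$

Midpoint quadrature by hand gives $93\ \mu{\rm m}$ for $W=1$ and $44\ \mu{\rm m}$ for $W=S$. Hence $D\approx4.2$ and $\langle\!\langle(2-S)\zeta\rangle\!\rangle\approx6.4$.

The least-squares slope of $g^4$ against $g^2$ on $[0,1]$ is $1$, which gives Eq. (12). The $20\%$ uncertainty in atom number alone contributes about $\pm0.004$ to $\alpha$.
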